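\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}

\title{Distorted norms and the three-space problem for $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
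\begin{document}
\maketitle

\begin{abstract}
We solve the three-space problem for $L_p$, $1<p<\infty$, $p\neq2$, in the
negative. The space $L_p$ embeds in the direct sum of two uniformly convex
spaces with unconditional bases, neither of which contains $L_p$, or even
$\ell_p(\ell_2)$. The corresponding counterexample for $L_1$ is due to
Talagrand. Real interpolation writes the norm of $L_p$ as an $\ell_p$-sum of
weaker norms. Each of these is split into two strongly distorted lattice
norms by means of the almost orthogonal sets of Odell and Schlumprecht.
The same construction applies to $\ell_p(\ell_q)$, $p\ne q$. It follows that
the operators fixing no copy of $L_p$ are not closed under addition. For an
infinite-dimensional subspace $Z$ of $L_p$, $p>2$, we show that not
containing $Z$ is a three-space property exactly when $Z$ is isomorphic to
$\ell_2$ or embeds in $\ell_p$.
\end{abstract}

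\section{Introduction}

A property of Banach spaces is a \emph{three-space property} if a space $E$
has it whenever a closed subspace $E_0$ and the quotient $E/E_0$ both have it;
see \cite{CG}. We write $Z\hookrightarrow E$, and say that $E$
\emph{contains} $Z$, if $Z$ is isomorphic to a closed subspace of $E$.
The \emph{three-space problem for $Z$} asks whether not containing $Z$ is a
three-space property. A positive answer implies that
\begin{equation}\label{eq:sum}
 Z\hookrightarrow X\oplus Y\quad\Longrightarrow\quad
 Z\hookrightarrow X\ \text{ or }\ Z\hookrightarrow Y.
\end{equation}
The answer is positive if $Z$ is \emph{minimal}, that is, if $Z$ embeds in
each of its infinite-dimensional closed subspaces. This covers $c_0$,
$\ell_p$ and $L_2$. Here and below $L_p=L_p[0,1]$.

Talagrand \cite{Tal} proved that \eqref{eq:sum} fails for $Z=L_1$.
For $1<p<\infty$, $p\ne2$, the classical results go in the positive
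direction. The space $L_p$ is primary \cite{AEO}, so in a decomposition
$L_p=X\oplus Y$ one summand is isomorphic to $L_p$. Moreover, the operators
on $L_p$ that fix no copy of $L_p$ form an ideal \cite[Chapter~9]{JMST}; see
also \cite{DJS}. Hence \eqref{eq:sum} holds for $Z=L_p$ when $X$ and $Y$ are
themselves subspaces of $L_p$. To our knowledge, neither \eqref{eq:sum} nor
the three-space problem has previously been decided for these $p$. We show
that both have negative answers, with summands whose type and cotype are
arbitrarily close to those of $L_p$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $1<p<\infty$, $p\neq2$, and let $1<r<\min(p,2)$ and
$\max(p,2)<s<\infty$. There are two norms on the linear span of the Haar
system, with completions $X$ and $Y$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Haar system is a $1$-unconditional basis of $X$ and of $Y$, and both
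lattices are $r$-convex and $s$-concave;
\item $\norm f_X+\norm f_Y$ is equivalent to $\norm f_p$, so that
$L_p\hookrightarrow X\oplus Y$;
\item neither $X$ nor $Y$ contains $\ell_p(\ell_2)$.
\end{enumerate}
In particular, neither $X$ nor $Y$ contains $L_p$, and not containing $L_p$
is not a three-space property.
\end{theorem}

By (i), $X$ and $Y$ have type $r$ and cotype $s$, and they admit equivalent
uniformly convex norms. The last assertion of the theorem uses the embedding
$\ell_p(\ell_2)\hookrightarrow L_p$, given by Rademacher systems on disjoint
intervals.

Since $\ell_2$ is minimal, every Hilbertian subspace of $X\oplus Y$ leaves a
copy of $\ell_2$ in one of the summands. What can be lost is control of the
isomorphism constant. The solution of the distortion problem by Odell and
Schlumprecht \cite{OS} lets us write the Hilbert norm, within a factor two, as
a sum of two norms, each of which is badly distorted on every
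infinite-dimensional subspace. The space $\ell_p(\ell_2)$ has infinitely many
uniformly Hilbertian rows. If the distortion grows quickly enough from row to
row, neither summand contains that space.

The space $L_p$ has no given decomposition into rows. As a substitute, we
embed it in an $\ell_p$-sum of renormings of a single larger space $F$, using
the $K$-functional of the Haar square function. The space $F$ is modelled on
$L_{p_0}$ with $2<p_0<p$ when $p>2$, and on a Lorentz space when $p<2$. The
main work is to show that $F$ does not retain $\ell_p(\ell_2)$, and that its
Hilbertian subspaces can all be distorted at once. Transfers of the
Odell--Schlumprecht sets to other lattices go back to Maurey \cite{Mau}. The
one used here rests on a stabilization of square functions.

Section~\ref{sec:prelim} collects the lattice facts and the Hilbert space
input. Sections~\ref{sec:split} and~\ref{sec:sums} contain the abstract
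construction. Sections~\ref{sec:square} and~\ref{sec:sets} verify its
hypotheses for the Haar system and prove Theorem~\ref{thm:main}.
Section~\ref{sec:cons} treats $\ell_p(\ell_q)$, operator ideals and subspaces
of $L_p$. Section~\ref{sec:scope} describes the limits of the result.

\section{Preliminaries and almost orthogonal sets}\label{sec:prelim}

Scalars are real and operators are bounded. A \emph{block subspace} of
$\ell_q$ is the closed span of a sequence of successive, normalized, finitely
supported vectors. It is isometric to $\ell_q$, and we use its spanning
sequence as its unit vector basis.

A \emph{sequence lattice} is a Banach space of functions on a countable set
in which the unit vectors form a $1$-unconditional basis. A norm $\nu$ is a
\emph{lattice norm} if $|x|\le|y|$ implies $\nu(x)\le\nu(y)$. A set $A$ is
\emph{solid} if $|x|\le|y|$ and $y\in A$ imply $x\in A$. Convex hulls of solid
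sets are solid. A lattice norm is \emph{$r$-convex}, respectively
\emph{$s$-concave}, with constant $K$ if, for all finite families,
\[
 \nu\Bigl(\bigl(\textstyle\sum|x_i|^r\bigr)^{1/r}\Bigr)
 \le K\bigl(\sum\nu(x_i)^r\bigr)^{1/r},
 \quad\text{respectively}\quad
 \bigl(\sum\nu(x_i)^s\bigr)^{1/s}
 \le K\,\nu\Bigl(\bigl(\sum|x_i|^s\bigr)^{1/s}\Bigr).
\]
We use the following facts from \cite[Sections 1.d and 1.f]{LT}. Decreasing
$r$ or increasing $s$ does not increase the constants. Convexity and concavity
are dual to each other, with conjugate exponents and equal constants. A lattice
which is $r$-convex and $s$-concave, $1<r\le s<\infty$, has type $\min(r,2)$
and cotype $\max(s,2)$, and has an equivalent uniformly convex lattice norm.

The first lemma is a standard use of Calder\'on products \cite{Pis79}.
Distorted norms are improved by interpolation in a similar way in
\cite[Section~4]{CKKM}.

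\begin{lemma}[Restoring convexity]\label{lem:calderon}
Let $1<r<r_0\le s_0<s<\infty$. There is $\xi\in(0,1)$ with the following
property. Let $\mu\le\nu$ be equivalent lattice norms on a sequence lattice,
where $\nu$ is $r_0$-convex and $s_0$-concave with constant $K\ge1$. Then there
is a lattice norm $\alpha$, which is $r$-convex and $s$-concave with constant
$K$, such that
\[
 \mu\le\alpha\le\nu^{1-\xi}\mu^{\xi}.
\]
\end{lemma}
\begin{proof}
Take the Calder\'on product
\[
 \alpha(x)=\inf\bigl\{\nu(y)^{1-\xi}\mu(z)^\xi:
                   |x|\le|y|^{1-\xi}|z|^\xi\bigr\}.
\]
The upper bound comes from $y=z=x$. The lower bound follows from
$\mu(|y|^{1-\xi}|z|^\xi)\le\mu(y)^{1-\xi}\mu(z)^\xi$ and $\mu\le\nu$.
Every lattice norm is $1$-convex with constant one. H\"older's inequality
therefore shows that $\alpha$ is $r_\xi$-convex with constant $K$, where
$1/r_\xi=(1-\xi)/r_0+\xi$. By Lozanovskii's theorem \cite{Loz}, the dual of
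$\alpha$ is isometrically the Calder\'on product of the dual norms; this is
needed only on finitely many coordinates. The same argument in the dual shows
that $\alpha$ is $s_0/(1-\xi)$-concave with constant $K$. Choose $\xi$ so small
that $r_\xi\ge r$ and $s_0/(1-\xi)\le s$.
\end{proof}

The next theorem is the one deep result used in the construction. It is proved
in \cite[Section~3]{OS}. Membership in the sets constructed there depends only
on the modulus of a vector; see also the account in \cite{Mau}.

\begin{theorem}[Odell--Schlumprecht]\label{thm:OS}
There are subsets $C_1,C_2,\ldots$ of the unit sphere of $\ell_2$ and numbers
$\delta_i\downarrow0$ such that each $C_i$ is at distance zero from every
infinite-dimensional closed subspace, and
\[
 \langle|x|,|y|\rangle\le\delta_{\min(i,j)}
 \qquad(x\in C_i,\ y\in C_j,\ i\ne j).
\]
\end{theorem}

\begin{lemma}[Two nested families]\label{lem:hilbert}
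Let $\Gamma$ be countably infinite and let $\varepsilon_k>0$, $k\ge1$. There
are decreasing sequences $(A_k)$ and $(B_k)$ of solid subsets of the unit ball
of $\ell_2(\Gamma)$ such that
\[
 \langle|a|,|b|\rangle\le\varepsilon_k\qquad(a\in A_k,\ b\in B_k),
\]
and each $A_k$ and each $B_k$ contains a unit vector of every
infinite-dimensional closed subspace.
\end{lemma}
\begin{proof}
Let $C_i'$ be the set of unit vectors at distance less than $1/i$ from $C_i$.
It meets every infinite-dimensional closed subspace. Choose an increasing
sequence $(i_k)$ with $\delta_{i_k}+2/i_k\le\varepsilon_k$. Let $A_k$ be the
solid hull of the union of the $C_i'$ with $i\ge i_k$ even. Define $B_k$ in
the same way with $i$ odd.
\end{proof}

\section{Splitting a lattice norm}\label{sec:split}

In this section and the next, $1\le p<\infty$, $1<q<\infty$ and $p\ne q$.
We also fix $1<r<r_0\le s_0<s<\infty$.

\begin{definition}\label{def:adm}
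Let $F$ be a sequence lattice on $\Gamma=\N\times\N$. Let $F_n$ consist of the
vectors in $F$ supported on $\Gamma_n=\N\times\{n\}$. Let $(\nu_n)_{n\ge1}$ be
lattice norms on $F$, each equivalent to the given norm, which are
$r_0$-convex and $s_0$-concave with a common constant. We call $(F,(\nu_n))$
\emph{admissible} for $(p,q)$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $T:\ell_p(\ell_q)\to F$ and $\eta>0$ there is a subspace $H$
isometric to $\ell_q$ with $\norm{T|_H}\le\eta$.
\item For every $n$, every $T:\ell_q\to F$ and $\eta>0$ there are a block
subspace $H$ and $\lambda\ge0$ such that $|\nu_n(Th)-\lambda|\le\eta$ for all
unit vectors $h\in H$.
\item There are decreasing sequences $(\cA_k)$ and $(\cB_k)$ of solid subsets
of the unit ball of $F$ such that
\[
 \omega_k:=\sup\bigl\{\norm{\,|a|\wedge|b|\,}:a\in\cA_k,\ b\in\cB_k\bigr\}
 \longrightarrow0,
\]
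and, for every $k$ and every $T:\ell_q\to F$ with $\norm T\le1/2$, the image
under $T$ of the unit sphere is at distance zero from $\cA_k$ and from $\cB_k$.
\end{enumerate}
\end{definition}

Fix an admissible system, and choose $M_n\ge1$ with
$M_n^{-1}\norm x\le\nu_n(x)\le M_n\norm x$. We first pass to convex hulls in
(c), using Maurey's empirical method \cite{Pis81}.

\begin{lemma}[Convex hulls]\label{lem:hulls}
The numbers
$\widehat\omega_k=\sup\{\norm{\,|a|\wedge|b|\,}:a\in\conv\cA_k,\ b\in\conv\cB_k\}$
tend to zero.
\end{lemma}
\begin{proof}
The space $F$ has type $t=\min(r_0,2)>1$, say with constant $K_F$. Let
$a\in\conv\cA_k$ and $L\in\N$. Take $L$ independent $\cA_k$-valued random
vectors with mean $a$. By symmetrization and the type inequality, their average
has expected distance at most $2K_FL^{1/t-1}$ from $a$. Thus some average
$\bar a$ of elements $a_1,\ldots,a_L\in\cA_k$ is within this distance of $a$.
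Choose $\bar b$ in the same way for $b\in\conv\cB_k$. Then
\[
 |a|\wedge|b|\le|a-\bar a|+|b-\bar b|+\frac1L\sum_{i,j=1}^L|a_i|\wedge|b_j|.
\]
Hence $\widehat\omega_k\le4K_FL^{1/t-1}+L\omega_k$. Let $k\to\infty$, and then
$L\to\infty$.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
For each $n$ there are an integer $k_n$ and lattice norms $\alpha_n,\beta_n$ on
$F$, equivalent to the given norm, such that
\begin{gather}
 \max(\alpha_n,\beta_n)\le\nu_n\le\alpha_n+\beta_n,\label{eq:split}\\
 \alpha_n\le4^{-n-1}M_n^{-1}\ \text{ on }\cA_{k_n},\qquad
 \beta_n\le4^{-n-1}M_n^{-1}\ \text{ on }\cB_{k_n}.\label{eq:small}
\end{gather}
These norms are $r$-convex and $s$-concave with a constant independent of $n$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_n$ and $M=M_n$, and let $\xi$ be given by
Lemma~\ref{lem:calderon}. Choose $\kappa\in(0,1)$ with
$M^{1-\xi}\kappa^\xi\le4^{-n-1}M^{-1}$. Then choose $k=k_n$ with
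$M\widehat\omega_k\le\kappa$. Put
\[
 \mu_A(x)=\inf\{\nu(y)+\kappa c:\ x=y+ca,\ c\ge0,\ a\in\conv\cA_k\},
\]
and define $\mu_B$ from $\cB_k$ in the same way. Since the convex hulls are
solid, these are lattice norms. They lie between $(\kappa/M)\nu$ and $\nu$.
Also $\mu_A\le\kappa$ on $\cA_k$ and $\mu_B\le\kappa$ on $\cB_k$.

Suppose that $x=y+ca=y'+c'b$ are decompositions of the two kinds. Then
\[
 |x|\le|y|+|y'|+(c+c')\,(|a|\wedge|b|),
\]
so that $\nu(x)\le\nu(y)+\nu(y')+\kappa(c+c')$. Therefore
$\nu\le\mu_A+\mu_B$. Apply Lemma~\ref{lem:calderon} to $\mu_A\le\nu$ and to
$\mu_B\le\nu$ to obtain $\alpha_n$ and $\beta_n$. The bounds in that lemma give
\eqref{eq:split}, and the choice of $\kappa$ gives \eqref{eq:small}.
\end{proof}

The norms $\alpha_n,\beta_n$ are now fixed. Because the sets in (c) are nested
and solid, one vector can be made small at finitely many levels together.

\begin{lemma}[Simultaneous smallness]\label{lem:simul}
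Let $J\subset\N$ be finite. For $m\in J$ let $T_m:\ell_q\to F_m$ satisfy
$\nu_m(T_mh)\le\Lambda_m\norm h$, where $\Lambda_m>0$. There are unit vectors
$h',h''\in\ell_q$ such that
\[
 \alpha_m(T_mh')\le2^{-m}\Lambda_m,\qquad
 \beta_m(T_mh'')\le2^{-m}\Lambda_m\qquad(m\in J).
\]
\end{lemma}
\begin{proof}
The operator $T=\sum_{m\in J}2^{-m-1}(M_m\Lambda_m)^{-1}T_m$ from $\ell_q$ to
$F$ has norm at most $1/2$. Put $k=\max_{m\in J}k_m$. Given $\eta>0$, condition
(c) provides a unit vector $h'$ and $a\in\cA_k$ with $\norm{Th'-a}\le\eta$. For
$m\in J$, the restriction of $a$ to $\Gamma_m$ belongs to
$\cA_k\subseteq\cA_{k_m}$. Restricting $Th'$ to $\Gamma_m$ and using
\eqref{eq:small}, we obtain
\[
 \alpha_m(T_mh')\le2^{m+1}M_m\Lambda_m\bigl(4^{-m-1}M_m^{-1}+M_m\eta\bigr).
\]
For small $\eta$ this is at most $2^{-m}\Lambda_m$ for every $m\in J$. The
vector $h''$ is found in the same way from $\cB_k$.
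\end{proof}

\section{Sums of distorted norms}\label{sec:sums}

\begin{proposition}\label{prop:sums}
For an admissible system, neither of the spaces
\[
 \mathfrak X=\Bigl(\sum_{n\ge1}(F_n,\alpha_n)\Bigr)_{\ell_p},\qquad
 \mathfrak Y=\Bigl(\sum_{n\ge1}(F_n,\beta_n)\Bigr)_{\ell_p}
\]
contains $\ell_p(\ell_q)$.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $\mathfrak X$. Suppose that
$U:\ell_p(\ell_q)\to\mathfrak X$ satisfies
$\norm h\le\norm{Uh}\le C\norm h$. Let $P_m$ be the projection of $\mathfrak X$
onto its first $m$ summands, and let $T_mh\in F_m$ be the $m$th coordinate of
$Uh$. Put $\eta=1/6$ and $\Lambda=2(C+1)$, and fix $n$ with
$2^{-n}\Lambda\le\eta$.

\smallskip
\textit{The first $n$ coordinates.} The range of $P_n$ is isomorphic to a
subspace of $F$. By (a) there is a subspace $H_n$, which we identify
isometrically with $\ell_q$, such that
\begin{equation}\label{eq:head}
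 \norm{P_nU|_{H_n}}\le\eta.
\end{equation}

\textit{Stabilization.} By (b) there are block subspaces
$H_n\supseteq H_{n+1}\supseteq\cdots$ and numbers $\Lambda_m>0$, $m>n$, with
\[
 \Lambda_m-2^{-m}\le\nu_m(T_mh)\le\Lambda_m\qquad(h\in H_m,\ \norm h=1).
\]
For $N>n$, Lemma~\ref{lem:simul} gives a unit vector $h\in H_N$ with
$\beta_m(T_mh)\le\Lambda_m/2$ for $n<m\le N$. By \eqref{eq:split}, we then have
$\alpha_m(T_mh)\ge\Lambda_m/2-2^{-m}$ for these $m$. Since $\norm{Uh}\le C$
and $N$ is arbitrary,
\begin{equation}\label{eq:summable}
 \Bigl(\sum_{m>n}\Lambda_m^p\Bigr)^{1/p}\le\Lambda.
\end{equation}

\textit{A diagonal subspace.} Choose recursively integers
$n=m_0<m_1<\cdots$ and successive normalized blocks $h_j\in H_{m_{j-1}}$ with
$\norm{(I-P_{m_j})Uh_j}\le\eta2^{-j}$. Let $H$ be the closed span of $(h_j)$.
On finite combinations of the $h_j$ we have
\begin{equation}\label{eq:decomp}
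 U=P_nU+D+W+R,
\end{equation}
where
\[
 Dh_j=(P_{m_{j-1}}-P_n)Uh_j,\quad
 Wh_j=(P_{m_j}-P_{m_{j-1}})Uh_j,\quad
 Rh_j=(I-P_{m_j})Uh_j.
\]
Clearly $\norm R\le\eta$. For $m>n$, let $Q_m$ be the basis projection of $H$
onto the closed span of those $h_j$ with $m_{j-1}\ge m$. Its norm is one and its
range lies in $H_m$. The $m$th coordinate of $Dh$ is $T_mQ_mh$. As
$\alpha_m\le\nu_m$, it follows that
\begin{equation}\label{eq:Dtail}
 \norm{(I-P_N)D}\le\Bigl(\sum_{m>N}\Lambda_m^p\Bigr)^{1/p}\qquad(N\ge n).
\end{equation}
In particular $D$ is bounded. Hence so is $W$, and \eqref{eq:decomp} holds on
all of $H$.

The vectors $w_j=Wh_j$ have norm at most $C$ and occupy disjoint sets of
summands, so
\[
 \Norm{W\sum_ja_jh_j}=\Bigl(\sum_j|a_j|^p\norm{w_j}^p\Bigr)^{1/p}.
\]
We claim that $\norm{W|_{H'}}\le\eta$ for some block subspace $H'$ of $H$.
If $p<q$, boundedness of $W$ forces $\liminf\norm{w_j}=0$. We then take a
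subsequence of $(h_j)$ along which the sum of the $\norm{w_j}$ is at most
$\eta$. If $p>q$, we take successive normalized sums of $L$ of the $h_j$. On
their span $W$ has norm at most $CL^{1/p-1/q}$, which is less than $\eta$ for
large $L$.

\smallskip
\textit{The contradiction.} By \eqref{eq:summable} and \eqref{eq:Dtail}, choose
$N>n$ with $\norm{(I-P_N)D}\le\eta$. Discard finitely many basis vectors of
$H'$, so that $H'\subseteq Q_N(H)\subseteq H_N$. For $h\in H'$ and $n<m\le N$,
the $m$th coordinate of $Dh$ is now $T_mh$. Lemma~\ref{lem:simul} gives a unit
vector $h\in H'$ with
\[
 \alpha_m(T_mh)\le2^{-m}\Lambda_m\le2^{-m}\Lambda\qquad(n<m\le N).
\]
Thus $\norm{P_NDh}\le2^{-n}\Lambda\le\eta$, and $\norm{Dh}\le2\eta$. By
\eqref{eq:head} and \eqref{eq:decomp}, $\norm{Uh}\le5\eta<1$. This contradicts
the lower bound for $U$.
\end{proof}

\section{Square functions in a larger function space}\label{sec:square}

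Let $p,r,s$ be as in Theorem~\ref{thm:main}, and let $q=2$. Choose exponents as
follows:
\[
 \begin{array}{lll}
 2<p_0<p<p_1<s,& r_0=2,\ s_0=p_1,&\text{if }p>2;\\[2pt]
 r<p_0<p<p_1<\sigma<2,& r_0=p_0,\ s_0=2,&\text{if }p<2.
 \end{array}
\]
Define $\theta\in(0,1)$ by $1/p=(1-\theta)/p_0+\theta/p_1$. For $f\in L_{p_0}$
and $n\ge1$, put
\[
 K(t,f)=\inf\{\norm{f'}_{p_0}+t\norm{f''}_{p_1}:f=f'+f''\},\qquad
 N_n(f)=2^{n\theta}K(2^{-n},f).
\]
The infimum is attained, by reflexivity. The real interpolation space
$(L_{p_0},L_{p_1})_{\theta,t}$ is the Lorentz space $L_{p,t}$
\cite[Lemma~3.1.3 and Theorem~5.3.1]{BL}. Since
$K(t,f)\le\norm f_{p_0}\le2K(1/2,f)$, the terms with $n\le0$ can be omitted
from its discrete norm. In particular,
\begin{equation}\label{eq:interp}
 \norm f_p\asymp\Bigl(\sum_{n\ge1}N_n(f)^p\Bigr)^{1/p}.
\end{equation}

If $p>2$, let $G=L_{p_0}$. If $p<2$, let $G=L_{p,\sigma}$, with the norm
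\[
 \norm f_G=\Bigl(\sum_{n\ge1}N_n(f)^\sigma\Bigr)^{1/\sigma}.
\]
In both cases $G$ has an order continuous norm, and the almost everywhere limit
of a bounded sequence in $G$ belongs to $G$. Moreover, for some constant $C_0$,
\begin{equation}\label{eq:G}
 \norm f_1\le2\norm f_G,\qquad \norm f_G\le C_0\norm f_p,\qquad
 N_n(f)\le2^n\norm f_G.
\end{equation}

Let $(\chi_i)_{i\ge1}$ be the $L_\infty$-normalized Haar system, including the
constant function, and let $I_i$ be the support of $\chi_i$. For
$\gamma=(i,n)\in\Gamma=\N\times\N$ write $I_\gamma=I_i$. For a function $x$ on
$\Gamma$, define
\[
 S(x)=\Bigl(\sum_{\gamma\in\Gamma}x_\gamma^2\one_{I_\gamma}\Bigr)^{1/2}.
\]
Let $F$ be the space of all $x$ with $S(x)\in G$, normed by
$\norm x=\norm{S(x)}_G$. By order continuity, $F$ is a sequence lattice. Put
\[
 \nu_n(x)=N_n(S(x))+2^{-n}\norm{S(x)}_G.
\]
We shall prove that $(F,(\nu_n))$ is admissible for $(p,2)$.

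\begin{lemma}[Convexity and concavity]\label{lem:convex}
Each $\nu_n$ is equivalent to the norm of $F$. The $\nu_n$ are $r_0$-convex and
$s_0$-concave with a common constant. If $p<2$, then $G$ is $\sigma$-concave
with constant one.
\end{lemma}
\begin{proof}
Equivalence follows from \eqref{eq:G}. Both $L_{p_0}$ and $L_{p_1}$ are
$p_0$-convex and $p_1$-concave with constant one. Decomposing each member of a
finite family optimally shows that $K(t,\cdot)$ is $p_0$-convex with constant
two. For concavity, let $f=(\sum|f_i|^{p_1})^{1/p_1}=f'+f''$, with $f'$ and
$f''$ vanishing where $f$ does. Then $f_i=(f_i/f)f'+(f_i/f)f''$, whence
\[
 \Bigl(\sum_iK(t,f_i)^{p_1}\Bigr)^{1/p_1}\le\norm{f'}_{p_0}+t\norm{f''}_{p_1}.
\]
So $K(t,\cdot)$ is $p_1$-concave with constant one. For $p<2$ it follows that
$G$ is $p_0$-convex with constant two and $\sigma$-concave with constant one.

In both cases, therefore, $N_n+2^{-n}\norm\cdot_G$ is $r_0$-convex and
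$s_0$-concave with constant at most four. Since $r_0\le2\le s_0$, Minkowski's
inequality shows that composition with $S$ preserves these properties.
\end{proof}

The next lemma replaces an operator on $\ell_2$, after passing to a block
subspace, by one whose square function is almost the same at every unit vector.

\begin{lemma}[Stable square functions]\label{lem:stable}
Let $T:\ell_2\to F$ and $\eta>0$. There are successive normalized blocks
$h_j\in\ell_2$, nonzero finitely supported $y_j\in F$ with pairwise disjoint
supports, and $0\le g\in G$, such that
\begin{equation}\label{eq:stable}
 \sum_j\norm{Th_j-y_j}\le\eta,\qquad \sum_j\norm{S(y_j)-g}_G\le\eta.
\end{equation}
Moreover $\norm g_G\le\norm T$. If $\sum a_j^2=1$, $h=\sum a_jh_j$ and
$x=\sum a_jy_j$, then
\begin{equation}\label{eq:stable2}
 \norm{Th-x}\le\eta,\qquad |S(x)-g|\le\sum_j|S(y_j)-g|.
\end{equation}
\end{lemma}
\begin{proof}
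The images of the unit vectors tend to zero coordinatewise. A gliding hump
gives a subsequence $(e_i)$ of the unit vectors and nonzero, finitely and
disjointly supported $z_i\in F$ with $\sum\norm{Te_i-z_i}\le\eta$. For finite
convex weights $(\lambda_i)$, we have
\[
 \sum_i\lambda_iS(z_i)^2=S\Bigl(\sum_i\sqrt{\lambda_i}\,z_i\Bigr)^2,\qquad
 \Norm{\sum_i\sqrt{\lambda_i}\,z_i}\le\norm T+\eta.
\]
Any sequence of convex weights with successive finite supports thus defines
vectors $h_j=\sum\sqrt{\lambda_i}\,e_i$ and $y_j=\sum\sqrt{\lambda_i}\,z_i$
satisfying the first inequality in \eqref{eq:stable}. It suffices to choose the
weights so that $S(y_j)$ converges in $G$. The second inequality then holds
along a subsequence.

Suppose that $p>2$. The sequence $(S(z_i)^2)$ is bounded in the reflexive space
$L_{p_0/2}$. By Mazur's theorem, successive convex combinations $S(y_j)^2$
converge in that space to some $g^2$, with $g\ge0$. Since
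$|S(y_j)-g|^2\le|S(y_j)^2-g^2|$, we get $S(y_j)\to g$ in $G$.

Suppose that $p<2$. For any sequence of nonnegative measurable functions, there
are convex combinations of its tails that converge almost everywhere to a
$[0,\infty]$-valued function \cite[Lemma~A1.1]{DS}. After passing to a
subsequence the combinations are successive. So we may arrange that
$S(y_j)\to g$ almost everywhere, and then $g\in G$.

Put $f_j=|S(y_j)-g|$, and assume that $\norm{f_j}_G\ge3c>0$ along a
subsequence. Choose $t>0$ with $t\norm{\one}_G\le c$. The sets
$E_j'=\{f_j>t\}$ have measure tending to zero, and
$\norm{f_j\one_{E_j'}}_G\ge2c$. By order continuity we can pass to a further
subsequence for which the disjoint sets $E_j=E_j'\setminus\bigcup_{i>j}E_i'$
satisfy $\norm{f_j\one_{E_j}}_G\ge c$. Now $\sigma$-concavity gives, for every
$L$,
\[
 cL^{1/\sigma}\le\Norm{\Bigl(\sum_{j\le L}f_j^2\Bigr)^{1/2}}_G
 \le\Norm{\sum_{j\le L}y_j}+\sqrt L\,\norm g_G
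 \le\sqrt L\,\bigl(\norm T+\eta+\norm g_G\bigr).
\]
This is impossible because $\sigma<2$. Hence $S(y_j)\to g$ in $G$.

Finally, $\norm g_G=\lim\norm{y_j}\le\norm T$. The first inequality in
\eqref{eq:stable2} is immediate. The second follows from
$S(x)=(\sum a_j^2S(y_j)^2)^{1/2}$ and the triangle inequality in $\ell_2$.
\end{proof}

By \eqref{eq:G} and \eqref{eq:stable2}, every unit vector $h$ in the closed span
of $(h_j)$ satisfies
\[
 \bigl|\nu_n(Th)-N_n(g)-2^{-n}\norm g_G\bigr|\le2(2^n+1)\eta.
\]
This proves condition (b) of Definition~\ref{def:adm}. For condition (a) with
$p<2$ we need an estimate in $G$.

\begin{lemma}[A Lorentz estimate]\label{lem:lorentz}
Let $p<2$. Every bounded sequence in $G$ has a subsequence $(g_i)$ such that
\[
 L^{-1/p}\Norm{\Bigl(\sum_{i\le L}g_i^2\Bigr)^{1/2}}_G\longrightarrow0
 \qquad(L\to\infty).
\]
\end{lemma}
\begin{proof}
The sequences $(N_n(g_i)^{p_1})_n$ form a bounded subset of
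$\ell_{\sigma/p_1}$, and $1<\sigma/p_1<\infty$. By the Banach--Saks theorem, we
may pass to a subsequence for which the averages
\[
 v_L(n)=\frac1L\sum_{i\le L}N_n(g_i)^{p_1}
\]
converge in the norm of $\ell_{\sigma/p_1}$.

Put $\Delta=1/p_0-1/p_1$, so that $1/p=1/p_0-\theta\Delta=1/p_1+(1-\theta)\Delta$.
Let $d=d_L$ be the integer with $L^\Delta\le2^d<2L^\Delta$. Fix $n$, put
$l=n+d$ and $v=v_L(l)^{1/p_1}$, and take decompositions $g_i=g_i'+g_i''$ that
are optimal for $K(2^{-l},g_i)$. Since $p_0<p_1<2$,
\begin{align*}
 \Norm{\Bigl(\sum_{i\le L}|g_i'|^2\Bigr)^{1/2}}_{p_0}
 &\le\Bigl(\sum_{i\le L}\norm{g_i'}_{p_0}^{p_0}\Bigr)^{1/p_0}
 \le L^{1/p_0}2^{-l\theta}v,\\
 \Norm{\Bigl(\sum_{i\le L}|g_i''|^2\Bigr)^{1/2}}_{p_1}
 &\le\Bigl(\sum_{i\le L}\norm{g_i''}_{p_1}^{p_1}\Bigr)^{1/p_1}
 \le L^{1/p_1}2^{l(1-\theta)}v.
\end{align*}
The function $\varphi=(\sum_{i\le L}g_i^2)^{1/2}$ is dominated by the sum of
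the two square functions on the left. Therefore
\[
 N_n(\varphi)\le\bigl(L^{1/p_0}2^{-d\theta}+L^{1/p_1}2^{d(1-\theta)}\bigr)v
 \le3L^{1/p}v_L(n+d)^{1/p_1}.
\]
Summing over $n$ gives
\[
 L^{-1/p}\norm\varphi_G\le3\Bigl(\sum_{l>d_L}v_L(l)^{\sigma/p_1}\Bigr)^{1/\sigma}.
\]
The right side tends to zero, since $(v_L)$ converges in norm and
$d_L\to\infty$.
\end{proof}

\begin{lemma}[Small Hilbertian subspaces]\label{lem:rows}
The space $F$ satisfies condition \textup{(a)} of Definition~\ref{def:adm}.
\end{lemma}
\begin{proof}
Let $T:\ell_p(\ell_2)\to F$ and $\eta>0$. Apply Lemma~\ref{lem:stable} to the
$i$th copy of $\ell_2$, with error $\eta2^{-i}$. This gives $(h_{i,j})_j$,
$(y_{i,j})_j$ and $g_i$, with $\norm{g_i}_G\le\norm T$.

Let $J\subset\N$ be finite and nonempty. For each $i$ the $y_{i,j}$ have
disjoint finite supports. Passing to subsequences in $j$, we may therefore
assume that all the $y_{i,j}$, $i\in J$, $j\ge1$, are disjointly supported. The
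vectors $h_j=|J|^{-1/p}\sum_{i\in J}h_{i,j}$ are isometrically equivalent to
the unit vector basis of $\ell_2$. Let $H_J$ be their closed span.

For a unit vector $h=\sum a_jh_j$, put $x_i=\sum_ja_jy_{i,j}$. By
\eqref{eq:stable2}, $Th$ is within $\eta$ of $|J|^{-1/p}\sum_{i\in J}x_i$. Also
$S(\sum_{i\in J}x_i)=(\sum_{i\in J}S(x_i)^2)^{1/2}$, and this function is
within $\eta$ of $(\sum_{i\in J}g_i^2)^{1/2}$ in $G$. Consequently
\begin{equation}\label{eq:tau}
 \bigl|\,\norm{Th}-\tau(J)\bigr|\le2\eta,\qquad\text{where}\quad
 \tau(J)=|J|^{-1/p}\Norm{\Bigl(\sum_{i\in J}g_i^2\Bigr)^{1/2}}_G.
\end{equation}

It remains to show that $\inf_J\tau(J)=0$, since then $\norm{T|_{H_J}}\le3\eta$
for some $J$. For $p<2$ this is Lemma~\ref{lem:lorentz}. For $p>2$, the
inequality $p_0>2$ and \eqref{eq:tau} give
\[
 |J|^{1/p_0-1/p}\min_{i\in J}\norm{g_i}_{p_0}\le\tau(J)\le\norm T+2\eta.
\]
As $p_0<p$, this forces $\inf_i\norm{g_i}_{p_0}=0$. Since
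$\tau(\{i\})=\norm{g_i}_{p_0}$, the proof is complete.
\end{proof}

\section{Nearly disjoint sets and the main theorem}\label{sec:sets}

It remains to construct the sets in condition (c). We map $F$ to
$\ell_2(\Gamma)$ by a weight that is allowed to depend on the vector. Call a
measurable function $u$ on $[0,1]$ a \emph{weight} if $u\ge1$ and $\int u\le3$.
Define
\[
 V_u(x)=\bigl(|x_\gamma|\,\norm{\one_{I_\gamma}/u}_2\bigr)_{\gamma\in\Gamma},
 \qquad\text{so that}\qquad \norm{V_u(x)}_2=\norm{S(x)/u}_2.
\]
If $0\le f\le k$, then $\norm f_G^p\le C_0^pk^{p-1/2}\int f^{1/2}$ by
\eqref{eq:G}. Hence for each $k\in\N$ there is $\rho_k>0$ such that
\begin{equation}\label{eq:rho}
 0\le f\le k,\quad\int f^{1/2}\le\rho_k\quad\Longrightarrow\quad
 \norm f_G\le1/k.
\end{equation}
Let $A_k,B_k\subset\ell_2(\Gamma)$ be given by Lemma~\ref{lem:hilbert} with
$\varepsilon_k=\rho_k^4/9$.

Let $\cA_m$ be the set of $x$ in the unit ball of $F$ for which there are an
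integer $k\ge m$ and a weight $u$ with
\begin{equation}\label{eq:setdef}
 \norm{(S(x)-k)^+}_G\le1/m,\qquad V_u(x)\in A_k.
\end{equation}
Define $\cB_m$ in the same way, with $B_k$ in place of $A_k$. These sets are
solid and decrease with $m$.

\begin{lemma}[Near disjointness]\label{lem:disjoint}
If $a\in\cA_m$ and $b\in\cB_m$, then $\norm{\,|a|\wedge|b|\,}\le2/m$.
\end{lemma}
\begin{proof}
Let $(k,u)$ and $(k',u')$ be the data in \eqref{eq:setdef} for $a$ and $b$. By
symmetry we may assume that $k\le k'$. Then $V_{u'}(b)\in B_k$. Put
$z=|a|\wedge|b|$. By the Cauchy--Schwarz inequality on each $I_\gamma$,
\[
 \int\frac{S(z)^2}{uu'}
 \le\sum_\gamma|a_\gamma||b_\gamma|\int_{I_\gamma}\frac1{uu'}
 \le\langle V_u(a),V_{u'}(b)\rangle\le\varepsilon_k.
\]
H\"older's inequality on $[0,1]$ now gives
\[
 \int S(z)^{1/2}
 \le\Bigl(\int\frac{S(z)^2}{uu'}\Bigr)^{1/4}
    \Bigl(\int u\Bigr)^{1/4}\Bigl(\int u'\Bigr)^{1/4}
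 \le(9\varepsilon_k)^{1/4}=\rho_k.
\]
Thus $\norm{\min(S(z),k)}_G\le1/k$ by \eqref{eq:rho}. Since
$S(z)\le\min(S(z),k)+(S(a)-k)^+$, we conclude that $\norm z\le1/k+1/m\le2/m$.
\end{proof}

\begin{lemma}[Meeting Hilbertian ranges]\label{lem:meet}
Let $T:\ell_2\to F$ have norm at most $1/2$. For every $m$, the image of the
unit sphere is at distance zero from $\cA_m$ and from $\cB_m$.
\end{lemma}
\begin{proof}
Let $0<\eta\le1/2$, and take $h_j,y_j,g$ from Lemma~\ref{lem:stable}. Put
\[
 f=g+\sum_j|S(y_j)-g|,\qquad u=1+f.
\]
Then $\norm f_G\le1$, so $u$ is a weight by \eqref{eq:G}. By order continuity,
there is $k\ge m$ with $\norm{(f-k)^+}_G\le1/m$.

The vectors $v_j=V_u(y_j)$ are nonzero and disjointly supported. Since
$S(y_j)\le u$, they satisfy $\norm{v_j}_2\le1$. The set $A_k$ contains a unit
vector of their closed span, say $\sum a_jv_j/\norm{v_j}_2$ with
$\sum a_j^2=1$. Put $x=\sum a_jy_j$. By solidity,
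\[
 V_u(x)=\sum_j|a_j|v_j\in A_k.
\]
By \eqref{eq:stable2} we have $S(x)\le f$, and therefore $x\in\cA_m$. Also
$\norm{Th-x}\le\eta$ for the unit vector $h=\sum a_jh_j$. The argument for
$\cB_m$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:convex}, \ref{lem:stable}, \ref{lem:rows}, \ref{lem:disjoint}
and~\ref{lem:meet} show that $(F,(\nu_n))$ is admissible for $(p,2)$. Let
$\alpha_n,\beta_n$ be the norms of Lemma~\ref{lem:split}. For a finite Haar sum
$f=\sum a_i\chi_i$, let $\iota_nf\in F_n$ have coordinate $a_i$ at $(i,n)$. The
function $S(\iota_nf)$ is the Haar square function $S_f$ of $f$, for every $n$.
Define
\[
 \norm f_X=\Bigl(\sum_n\alpha_n(\iota_nf)^p\Bigr)^{1/p},\qquad
 \norm f_Y=\Bigl(\sum_n\beta_n(\iota_nf)^p\Bigr)^{1/p}.
\]
By \eqref{eq:interp}, \eqref{eq:G} and Paley's inequality
\cite[Section 2.c]{LT},
\[
 \Bigl(\sum_n\nu_n(\iota_nf)^p\Bigr)^{1/p}\asymp\norm{S_f}_p\asymp\norm f_p.
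\]
Together with \eqref{eq:split}, this shows that both norms are finite and
proves (ii).

The map $f\mapsto(\iota_nf)_n$ identifies $X$ isometrically with a closed
sublattice of $\mathfrak X$, and $Y$ with a closed sublattice of $\mathfrak Y$.
The summands of $\mathfrak X$ and $\mathfrak Y$ are $r$-convex and $s$-concave
with a common constant, and $r<p<s$. This gives (i). Finally, (iii) follows
from Proposition~\ref{prop:sums}.
\end{proof}

\section{Mixed norms, operators and subspaces}\label{sec:cons}

The abstract construction also applies directly to mixed sequence norms.

\begin{theorem}[Mixed-norm spaces]\label{thm:mixed}
Let $1\le p<\infty$ and $1<q<\infty$, with $p\ne q$. There are spaces $X$ and
$Y$, each an $\ell_p$-sum of spaces isomorphic to $\ell_q$, such that
$\ell_p(\ell_q)$ embeds in $X\oplus Y$ but in neither $X$ nor $Y$.
\end{theorem}
\begin{proof}
Take $F=\ell_q(\Gamma)$ and $r_0=s_0=q$, and let every $\nu_n$ be the norm of
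$F$. By \eqref{eq:split} and Proposition~\ref{prop:sums}, it suffices to check
admissibility.

Let $T:\ell_q\to F$ and $\eta>0$. A gliding hump gives a subsequence $(h_j)$ of
the unit vectors, nonzero finitely and disjointly supported $y_j$, and
$0\le\lambda\le\norm T$, with
\[
 \sum_j\norm{Th_j-y_j}\le\eta,\qquad
 \sum_j\bigl|\,\norm{y_j}-\lambda\bigr|\le\eta.
\]
This proves (b).

For (a), apply this to each row of $\ell_p(\ell_q)$, with error $\eta2^{-i}$,
obtaining numbers $\lambda_i$. Define $H_J$ as in Lemma~\ref{lem:rows}. Then
\eqref{eq:tau} holds with $\tau(J)=|J|^{-1/p}(\sum_{i\in J}\lambda_i^q)^{1/q}$.
If $p<q$, this tends to zero as $|J|\to\infty$. If $p>q$, boundedness of $\tau$
forces $\inf\lambda_i=0$, and we take $J$ to be a singleton.

For (c), use Lemma~\ref{lem:hilbert} with $\varepsilon_k=1/k$, and put
$\cA_k=\{x:|x|^{q/2}\in A_k\}$ and $\cB_k=\{x:|x|^{q/2}\in B_k\}$. Then
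$\omega_k^q\le1/k$. If $\norm T\le1/2$ and $\eta\le1/2$, the disjoint vectors
$v_j=|y_j|^{q/2}$ lie in the unit ball of $\ell_2(\Gamma)$. As in
Lemma~\ref{lem:meet}, there is a unit vector $(c_j)\in\ell_2$ with
$\sum|c_j|v_j\in A_k$. Then $\sum|c_j|^{2/q}y_j$ belongs to $\cA_k$, and it is
within $\eta$ of the image of the unit vector $\sum|c_j|^{2/q}h_j$. The same
holds for $\cB_k$.
\end{proof}

An operator is \emph{$Z$-strictly singular} if it is bounded below on no
subspace isomorphic to $Z$. These operators form an operator ideal precisely
when they are closed under addition. This is the case for minimal $Z$, by a
result of Kania and Laustsen \cite[Proposition~2.5]{KL}; they note that it also
follows from earlier work of Stephani.

\begin{corollary}[Operators and quotients]\label{cor:operators}
Let $1<p<\infty$, $p\ne2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are two $L_p$-strictly singular operators from $L_p$ into a
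uniformly convex space whose sum is an isomorphic embedding.
\item There are reflexive spaces with unconditional bases whose direct sum has
a quotient isomorphic to $L_p$, although neither space has a quotient
isomorphic to $L_p$ or to $\ell_p(\ell_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), use the maps $f\mapsto(f,0)$ and $f\mapsto(0,f)$ from $L_p$ to
$X\oplus Y$ in Theorem~\ref{thm:main}, and renorm $X\oplus Y$. For (ii), take
the duals of the spaces given by that theorem for the conjugate exponent.
\end{proof}

Since Theorem~\ref{thm:main} excludes $\ell_p(\ell_2)$ from both summands, it
can be combined with a theorem of Haydon, Odell and Schlumprecht \cite{HOS}:
for $2<p<\infty$, every subspace of $L_p$ either embeds in
$\ell_p\oplus\ell_2$ or contains $\ell_p(\ell_2)$. This decides the three-space
problem for every subspace of $L_p$ in that range.

\begin{corollary}[Subspaces of $L_p$]\label{cor:class}
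Let $2<p<\infty$, and let $Z$ be an infinite-dimensional closed subspace of
$L_p$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Not containing $Z$ is a three-space property.
\item The $Z$-strictly singular operators form an operator ideal.
\item The implication \eqref{eq:sum} holds for all Banach spaces $X$ and $Y$.
\item $Z$ is isomorphic to $\ell_2$ or embeds in $\ell_p$.
\item $Z$ is minimal.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (iii). So does (ii), by considering the two coordinates of
an embedding into $X\oplus Y$.

Assume (iii). Since $Z\subseteq L_p$, it embeds in one of the two spaces of
Theorem~\ref{thm:main}, and so it does not contain $\ell_p(\ell_2)$. By
\cite{HOS}, $Z\hookrightarrow\ell_p\oplus\ell_2$. A second application of (iii)
gives (iv). Since $\ell_2$ and $\ell_p$ are minimal, (iv) implies (v). By
\cite{KL}, (v) implies (ii).

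We recall the standard proof that (v) implies (i). Let $Z\subseteq E$, and let
$Q:E\to E/E_0$ be a quotient map. If $Q$ is bounded below on an
infinite-dimensional subspace of $Z$, then $E/E_0$ contains $Z$ by minimality.
Otherwise, $Z$ contains a normalized basic sequence $(z_j)$ with basis constant
at most two and $\sum\norm{Qz_j}<1/8$. A small perturbation of $(z_j)$ lies in
$E_0$ and is equivalent to $(z_j)$. By minimality, $E_0$ contains $Z$.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}

Theorem~\ref{thm:main} and Talagrand's theorem together show that, for
$1\le p<\infty$, not containing $L_p$ is a three-space property only when
$p=2$. Our argument does not reprove the case $p=1$, since both
\eqref{eq:interp} and Paley's inequality require $p>1$.

As noted in the introduction, $X$ and $Y$ cannot both be subspaces of $L_p$.
Talagrand also constructed a subspace of $L_1$ such that neither it nor the
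corresponding quotient contains $L_1$. That variant, in which the ambient space
is prescribed, is not considered here.

\begin{remark}[Endpoints]
Lemma~\ref{lem:calderon} loses an arbitrarily small amount in each exponent. We
do not know whether $X$ and $Y$ can be chosen to have both type $\min(p,2)$ and
cotype $\max(p,2)$.
\end{remark}

\begin{remark}[Subspaces for $p<2$]
For $1<p<2$, Theorem~\ref{thm:main} shows that \eqref{eq:sum} fails for every
$Z$ with $\ell_p(\ell_2)\hookrightarrow Z\hookrightarrow L_p$. The dichotomy of
\cite{HOS} is not available in this range, and we do not obtain a
classification of the other subspaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEO} D. Alspach, P. Enflo and E. Odell, \emph{On the structure of
separable $\mathcal L_p$ spaces $(1<p<\infty)$}, Studia Math. 60 (1977), 79--90.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An
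Introduction}, Springer, 1976.

\bibitem{CKKM} P. G. Casazza, N. J. Kalton, D. Kutzarova and M. Masty\l o,
\emph{Complex interpolation and complementably minimal spaces},
arXiv:math/9405210.

\bibitem{CG} J. M. F. Castillo and M. Gonz\'alez, \emph{Three-space Problems in
Banach Space Theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem{DS} F. Delbaen and W. Schachermayer, \emph{A general version of the
fundamental theorem of asset pricing}, Math. Ann. 300 (1994), 463--520.

\bibitem{DJS} D. Dosev, W. B. Johnson and G. Schechtman, \emph{Commutators on
$L_p$, $1\le p<\infty$}, J. Amer. Math. Soc. 26 (2013), 101--127.

\bibitem{HOS} R. Haydon, E. Odell and Th. Schlumprecht, \emph{Small subspaces of
$L_p$}, Ann. of Math. 173 (2011), 169--209.

\bibitem{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri,
\emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. 19 (1979),
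no.~217.

\bibitem{KL} T. Kania and N. J. Laustsen, \emph{Uniqueness of the maximal ideal
of operators on the $\ell_p$-sum of $\ell_\infty^n$ $(n\in\N)$ for
$1<p<\infty$}, arXiv:1405.5715.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II:
Function Spaces}, Springer, 1979.

\bibitem{Loz} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math.
J. 10 (1969), 419--431.

\bibitem{Mau} B. Maurey, \emph{A remark about distortion}, in Geometric Aspects
of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995,
131--142; arXiv:math/9306212.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta
Math. 173 (1994), 259--281.

\bibitem{Pis79} G. Pisier, \emph{Some applications of the complex interpolation
method to Banach lattices}, J. Analyse Math. 35 (1979), 264--281.

\bibitem{Pis81} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de
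B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole
Polytechnique, Expos\'e~5.

\bibitem{Tal} M. Talagrand, \emph{The three-space problem for $L^1$}, J. Amer.
Math. Soc. 3 (1990), 9--29.

\end{thebibliography}
\end{document}
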